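\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb CP}
\newcommand{\OO}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}

\title{\textbf{The exact growth of Pontriagin numbers of real algebraic varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Pontriagin numbers of an orientable real algebraic manifold of dimension $n$ and real degree $d$ are at most $d^{n/2+1}$, and that this exponent is optimal. We determine the order of growth of every linear combination of these numbers, and of the number of cobordism classes. We also give bounds in terms of the complex degree, in particular for spin manifolds.
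\end{abstract}

\section*{Introduction}

The degree of a real projective manifold limits the topology of its real part. For the Betti numbers this is a classical subject, going back to Harnack, Petrovskii, Oleinik, Thom and Milnor, and the order of growth is known. In dimension $n$ and degree $d$, Laszlo and Viterbo \cite{LV} bounded the total Betti number by a constant times $d^{n+1}$. Zak \cite{Z1,Z2} later obtained sharp estimates of Castelnuovo type, of this same order, for the Betti and Chern numbers of complex projective manifolds.

Less is known about characteristic numbers of the real part. The main theorem of \cite{LV} states that an orientable real part $M$ satisfies
\[
|p_I(M)|\le 2^{n^2+3n}\,d\,(d+n-2)^n ,
\]
where $d$ is the degree of a real embedding. We know of no better exponent in the literature. The proof compares $p_I(M)$ with Chern numbers of the complex manifold and then estimates all of these. Chern and Betti numbers do reach the order $d^{n+1}$, already for hypersurfaces. So the exponent cannot be lowered by a general bound on them, even for the signature, to which Smith's inequality applies. Two questions remain, the second of which is raised in \cite[\S1]{LV}.

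\begin{question}\label{q1}
How fast can the Pontriagin numbers, and the number of cobordism classes, grow with the real degree?
\end{question}

\begin{question}\label{q2}
Are they bounded in terms of the degree of a complex embedding, independently of the real structure?
\end{question}

We answer Question \ref{q1}: the correct exponent for $p_I$ is $n/2+1$. For the upper bound we work with the normal bundle in place of the cotangent bundle. Because double point classes are positive, each Chern class of the normal bundle costs a single factor $d$, whatever its codimension. For the lower bound we use isogenies of real abelian varieties whose kernel consists of real points. Such an isogeny multiplies the Pontriagin numbers of a subvariety by its full degree, while it allows one to divide the polarization.

We answer Question \ref{q2} only in part. In particular, the answer is positive for connected real parts of simply connected spin manifolds.

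\section{Main theorem}

A \emph{real algebraic manifold} is a complex projective manifold $X$ of pure dimension $n$, not necessarily connected, with an anti-holomorphic involution $\tau$. Its real part $X_\R$ is the fixed set of $\tau$. We say that $X$ has \emph{real degree} $d$ if it is given with an embedding of degree $d$ in some $\PP^N$ for which $\tau$ is induced by complex conjugation.

Throughout, $n=4k$ with $k\ge1$, and $M$ denotes any union of orientable components of $X_\R$, with any orientation. Cohomology has rational coefficients unless otherwise stated. For a partition $I=(i_1,\dots,i_s)$ of $k$ we put $p_I(M)=\langle p_{i_1}\cdots p_{i_s},[M]\rangle$, where $p_i\in H^{4i}(M)$. We write $C_n$ and $\epsilon_n$ for positive constants depending only on $n$.

\begin{theorem}\label{main}
If $X$ has dimension $n$ and real degree $d$, then for every $I$
\[
|p_I(M)|\le d^{\,n/2+1}.
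\]
Conversely, for every $n=4k$ and all large $d$ there is a connected $X$ of dimension $n$ and real degree at most $d$, whose real part is connected, orientable, and satisfies $|p_I(X_\R)|\ge \epsilon_n d^{\,n/2+1}$ for all $I$.
\end{theorem}

Some linear combinations of the $p_I$ grow more slowly. Define the dual classes $\bar p_j\in H^{4j}(M)$ by
\[
\bar p=1+\bar p_1+\bar p_2+\cdots=(1+p_1+p_2+\cdots)^{-1}.
\]
A non-zero rational linear combination $P$ of the $p_I$ is, in a unique way, a polynomial in the $\bar p_j$. We call \emph{length} of $P$ the ordinary degree of this polynomial. It lies between $1$ and $k$. Below, $f\asymp g$ means that $f/g$ stays between two positive constants as $d\to\infty$.

\begin{theorem}\label{growth}
\begin{enumerate}
\item[(a)] If $X$ has real degree $d$ and $(j_1,\dots,j_r)$ is a partition of $k$, then
\[
|\langle\bar p_{j_1}\cdots\bar p_{j_r},[M]\rangle|\le d\,(d-1)^{2r}.
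\]
\item[(b)] If $P$ has length $r$, the maximum of $|P(M)|$ in real degree at most $d$ is $\asymp d^{2r+1}$. This remains true if $X$ and $M=X_\R$ are required to be connected.
\item[(c)] The number of oriented cobordism classes of orientable real parts of $n$-dimensional real algebraic manifolds of real degree at most $d$ is $\asymp d^{\nu(k)}$. Here
\[
\nu(k)=\sum_{\mu}(2\mu_1+1),
\]
the sum being over the partitions $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of $k$.
\end{enumerate}
\end{theorem}

For instance, in dimension $4$ the signature satisfies $3|\sigma(M)|\le d(d-1)^2$, and cubic growth occurs. In dimensions $4,8,12$ the number of cobordism classes has order $d^3,d^8,d^{15}$. The lower bound in (c) uses disconnected manifolds.

We now turn to the complex degree. For a holomorphic bundle $F$ on $X$, let $F^\tau=\tau^*\overline F$ be the conjugate holomorphic bundle.

\begin{theorem}\label{complex}
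Let $X$ be connected, let $L$ be a very ample line bundle on $X$, not assumed to be real, and put $d=\int_Xc_1(L)^n$.
\begin{enumerate}
\item[(a)] One always has
$|p_I(M)|\le C_n\,d^{\,n/2}\int_Xc_1(L)^{n/2}c_1(L^\tau)^{n/2}$.
\item[(b)] If the cotangent bundle of $X$ is globally generated, then $|p_I(M)|\le d^{\,n/2+1}$. The exponent is optimal in this class.
\item[(c)] If $X$ has a spin structure whose isomorphism class is fixed by $\tau$, then $X_\R$ has an orientation for which $|p_I(X_\R)|\le C_n\,d^{\,n+1}$ for all $I$.
\end{enumerate}
\end{theorem}

If $w_2(X)=0$ and $H^1(X,\Z/2)=0$, the spin structure is unique, so (c) applies to every real structure on $X$. When $X_\R$ is connected, the choice of orientation in (c) is immaterial.

\section{A lemma on conjugate cycles}

Call a class \emph{positive} if it is a product $\gamma=c_{j_1}(F_1)\cdots c_{j_s}(F_s)$ of Chern classes of globally generated bundles. Its codimension is $j_1+\cdots+j_s$. By Kleiman's transversality theorem \cite{Kl}, a positive class of top codimension on a projective manifold has non-negative integral. On $X$ we put $\gamma^\tau=c_{j_1}(F_1^\tau)\cdots c_{j_s}(F_s^\tau)$, which is again positive.

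For real bundles, the following lemma is the comparison between Pontriagin and Chern numbers of \cite[\S2]{LV}, where the resulting signature inequality in dimension $4$ is attributed to Kharlamov. We need it for non-real bundles too, and give a direct proof.

\begin{lemma}\label{compare}
If $\gamma$ is a positive class of codimension $n/2$ on $X$, then
\[
|\langle\gamma,[M]\rangle|\le\int_X\gamma\,\gamma^\tau .
\]
\end{lemma}

\begin{proof}
We may assume $j_i\le\rk F_i$ for all $i$. Generating sections of the $F_i$ define a holomorphic map $\varphi$ from $X$ to a product $G$ of Grassmannians. We have $\gamma=\varphi^*[S]$, where $S\subset G$ is a product of special Schubert varieties, of codimension $n/2$ and defined over $\R$. The map $\varphi'(x)=\overline{\varphi(\tau x)}$ is holomorphic, and $\gamma^\tau=\varphi'^*[S]$.

A product $\Gamma$ of general linear groups acts transitively on $G$. By Kleiman's theorem there is a non-empty Zariski open set $U\subset\Gamma\times\Gamma$ such that, for $(g,g')\in U$, the map $(\varphi,\varphi')\colon X\to G\times G$ avoids the singular locus of $gS\times g'S$ and is transverse to its smooth locus. The preimage $Z$ of $gS\times g'S$ then consists of exactly $\int_X\gamma\gamma^\tau$ points. The pairs $(g,\bar g)$ form a totally real submanifold of maximal dimension in $\Gamma\times\Gamma$, so they are Zariski dense. We can therefore take $g'=\bar g$.

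Let $x\in M$ satisfy $\varphi(x)\in gS$. Since $\varphi'=\bar\varphi$ on $M$, we have $\varphi'(x)\in\bar gS$. Thus $x\in Z$, and $\varphi(x)$ is a smooth point of $gS$. If $v\in T_xM$ and $d\varphi(v)$ is tangent to $gS$, then $d\varphi'(v)$ is tangent to $\bar gS$, and transversality at $x$ forces $v=0$. As $gS$ has real codimension $n$, this shows that $\varphi|_M$ is transverse to $gS$. Hence $\langle\gamma,[M]\rangle$ is a count with signs of some of the points of $Z$.
\end{proof}

\section{Chern classes of the normal bundle}

The real structure plays no role in this section. Let $X\subset\PP^N$ have degree $d$, hyperplane class $h$ and tangent bundle $T$, and put
\[
E=N_{X/\PP^N}(-1).
\]
This is a quotient of $T\PP^N(-1)|_X$, so it is globally generated. The Euler and normal sequences give
\begin{equation}\label{cE}
c(E)=\frac{1}{(1-h)\,c(T(-1))}.
\end{equation}
They also give $c(T)^{-1}=c(E(1))(1+h)^{-N-1}$. Since $E$ has rank $N-n$, this reads
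\begin{equation}\label{cT}
c(T)^{-1}=\sum_i c_i(E)\,(1+h)^{-n-1-i}.
\end{equation}

The next proposition expresses the positivity of the double point class of a generic projection $X\to\PP^{n+j}$. The computation is a form of the classical double point formula \cite[\S9.3]{F}. The case $j=1$ is due to Mumford \cite{BM}, who showed that the divisor $(d-n-2)h-K_X$ is base point free; see also \cite{KP}.

\begin{proposition}\label{double}
For $1\le j\le n$ and every positive class $\gamma$ of codimension $n-j$,
\[
\sum_{i=0}^j\int_Xc_i(E)\,h^{j-i}\gamma\le d\int_Xh^j\gamma .
\]
\end{proposition}

\begin{proof}
Let $B$ be the blow-up of $X\times X$ along the diagonal, $R$ the exceptional divisor, and $\pi\colon B\to X$ the first projection. Let $h_1,h_2$ be the two hyperplane classes. On $X\times X$ the composite
\[
\OO(-h_2)\to\OO^{N+1}\to\OO^{N+1}/\OO(-h_1)
\]
has the diagonal as its zero scheme. On $B$ it therefore makes $\OO(-h_2+R)$ a line subbundle of $\OO^{N+1}/\OO(-h_1)$. The quotient bundle $Q$ is globally generated. With $\zeta=h_2-[R]$, we have
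\[
c(Q)=\frac1{(1-h_1)(1-\zeta)}
=\frac1{(1-h_1)(1-h_2)}\Bigl(1-\frac{[R]}{1-\zeta}\Bigr).
\]
The divisor $R$ is the bundle of lines in $T(-1)$. On $R$ we have $h_1=h_2=h$, and $-\zeta$ is the class of the tautological line. Hence $(1-\zeta)^{-1}|_R$ pushes forward to the Segre class $c(T(-1))^{-1}$. Moreover $\pi_*h_2^n=d$, and the other powers of $h_2$ push forward to zero. By \eqref{cE},
\[
\pi_*c(Q)=\frac d{1-h}-\frac{c(T(-1))^{-1}}{(1-h)^2}=\frac{d-c(E)}{1-h}.
\]
In codimension $j$ this says that $\pi_*c_{n+j}(Q)=dh^j-\sum_{i\le j}c_i(E)h^{j-i}$. The class $c_{n+j}(Q)\,\pi^*\gamma$ is positive on $B$, so its integral is non-negative.
\end{proof}

\begin{corollary}\label{chern}
Let $j_1,\dots,j_s\ge1$ have sum $j\le n$, and let $\gamma$ be positive of codimension $n-j$. Then
\[
\int_Xc_{j_1}(E)\cdots c_{j_s}(E)\,\gamma\le(d-1)^s\int_Xh^j\gamma .
\]
\end{corollary}

\begin{proof}
All the terms of the sum in Proposition \ref{double} are non-negative. Keeping only $i=0$ and $i=j$ gives the case $s=1$. Now apply this case to each factor in turn.
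\end{proof}

\section{Isogenies with real kernel}

\begin{proposition}\label{examples}
For every $k\ge1$ there are positive integers $\alpha_k,\beta_k$, and for every $q\ge1$ a connected real algebraic manifold $X_{k,q}$ of dimension $n=4k$, with the following properties.
\begin{enumerate}
\item[(i)] It has a real embedding of degree $\alpha_kq^2$, and its cotangent bundle is globally generated.
\item[(ii)] Its real part $M_{k,q}$ is oriented, and is connected if $q$ is odd.
\item[(iii)] One has $\bar p(M_{k,q})=1+u$, where $u\in H^4(M_{k,q})$ and
$\langle u^k,[M_{k,q}]\rangle=\beta_k\,q^{4k+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a complex abelian variety $A$ of dimension $2k+1$ and a smooth ample divisor $D\subset A$. The lattice $\Pi=H_1(A,\Z)$ has rank $n+2$, and we regard the class $\delta$ of $D$ as an integral alternating form on $\Pi$. Let $\bar A$ be $A$ with the opposite complex structure. Give $Y=A\times\bar A$ the real structure $\tau(x,y)=(y,x)$. The submanifold $D\times\bar D$ is real and has dimension $n$. Its real part is the diagonal copy of $D$.

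Write $Y=V/\Lambda$, with $\Lambda=\Pi\oplus\Pi$ and $V=\Lambda\otimes\R$. The form
\[
\omega\bigl((a,b),(a',b')\bigr)=\delta(a,a')-\delta(b,b')
\]
is a polarization of $Y$, and $\tau^*\omega=-\omega$. Put
\[
\Lambda_q=\{(a,b)\in\Lambda: a+b\in q\Pi\},\qquad Y_q=V/\Lambda_q .
\]
The lattice $\Lambda_q$ is stable under $\tau$. So the projection $f\colon Y_q\to Y$ is a real isogeny, with group $\Lambda/\Lambda_q=\Pi/q\Pi$ of order $q^{n+2}$. We define
\[
X_{k,q}=f^{-1}(D\times\bar D).
\]
It is smooth because $f$ is \'etale. Its cotangent bundle is globally generated because it lies in an abelian variety.

\emph{The real part.} A point $(x,y)\in V$ gives a real point of $Y_q$ if and only if $(x-y,y-x)\in\Lambda_q$, that is, if and only if $x-y\in\Pi$. This condition does not depend on $q$. Thus every point above a real point of $Y$ is real, and $M_{k,q}\to D$ is a covering of degree $q^{n+2}$. We orient $M_{k,q}$ by the complex orientation of $D$. Since $TA$ is trivial, $\bar p(D)=1+\delta^2$. This proves (iii), with $u=f^*\delta^2$ and $\beta_k=\int_A\delta^{2k+1}$.

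\emph{Connectedness.} By Lefschetz's hyperplane theorem, $D$ is connected and $\pi_1(D)\to\Pi$ is onto. The monodromy of $f$ is $(a,b)\mapsto a+b \bmod q$. It is onto over $D\times\bar D$, so $X_{k,q}$ is connected. Over the diagonal it is $a\mapsto2a\bmod q$, which is onto for odd $q$.

\emph{The degree.} For $(a,b)$ and $(a',b')$ in $\Lambda_q$ we have $b\equiv-a$ and $b'\equiv-a'$ modulo $q\Pi$. Hence $\omega/q$ is integral on $\Lambda_q$, and is the class of an ample line bundle $H_0$ on $Y_q$. The bundle $H=(H_0\otimes H_0^\tau)^{\otimes2}$ is real and has class $4\omega/q$. It is therefore very ample, by Lefschetz's embedding theorem \cite[\S3]{Mu}. The corresponding degree of $X_{k,q}$ is
\[
\Bigl(\frac4q\Bigr)^n q^{n+2}\int_{D\times\bar D}\omega^n=\alpha_kq^2,
\qquad\text{where }\alpha_k=4^n\int_{D\times\bar D}\omega^n. \qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{growth}}\label{proofs}

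\begin{proof}[Proof of Theorem \ref{growth}(a)]
Since $T|_M=TM\otimes\C$, we have
\begin{equation}\label{restrict}
c(T)^{-1}|_M=\sum_j(-1)^j\bar p_j .
\end{equation}
The embedding is real. So $E^\tau\simeq E$, and $\OO(1)|_M$ is the complexification of a real line bundle, whence $h|_M=0$ rationally. By \eqref{cT} and \eqref{restrict}, $c_{2j}(E)|_M=(-1)^j\bar p_j$. Lemma \ref{compare} and Corollary \ref{chern} now give
\[
|\langle\bar p_{j_1}\cdots\bar p_{j_r},[M]\rangle|
\le\int_Xc_{2j_1}(E)^2\cdots c_{2j_r}(E)^2\le d\,(d-1)^{2r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have
\[
p_i=\sum_{r=1}^i(-1)^r\sum_{\substack{j_1+\cdots+j_r=i\\ j_1,\dots,j_r\ge1}}\bar p_{j_1}\cdots\bar p_{j_r},
\]
and the inner sum has $\binom{i-1}{r-1}$ terms. Put $x=(d-1)^2$, so that $1+x\le d^2$. Expanding $p_I$ and applying Theorem \ref{growth}(a) to each term, we get
\[
|p_I(M)|\le d\prod_{t=1}^s x(1+x)^{i_t-1}\le d\,(1+x)^k\le d^{2k+1}.
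\]
For the converse, note that $p_i(M_{k,q})=(-u)^i$. Hence $p_I(M_{k,q})=(-1)^k\beta_k\,(q^2)^{2k+1}$ for every $I$. It suffices to take the largest odd $q$ with $\alpha_kq^2\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(b) and (c)]
Write formally $\bar p=\prod(1+u_i)$. For a partition $\mu$ of $k$, let $m_\mu$ be the characteristic number given by the corresponding monomial symmetric function of the $u_i$. It takes integer values. A product of at most $r$ of the $\bar p_j$ has degree at most $r$ in each $u_i$. There are as many partitions of $k$ with at most $r$ parts as with largest part at most $r$. Therefore the $m_\mu$ with $\mu_1\le r$ form a basis of the space of numbers of length at most $r$.

For $\mu=(\mu_1,\dots,\mu_\ell)$ consider
\[
X_{\mu,q}=X_{\mu_1,q}\times X_{\mu_2,1}\times\cdots\times X_{\mu_\ell,1}.
\]
In the Segre embedding it has real degree $\alpha_\mu q^2$, with $\alpha_\mu$ independent of $q$. Its real part $M_{\mu,q}$ is connected for odd $q$. It satisfies $\bar p=\prod_{i=1}^\ell(1+u_i)$, where $u_i$ comes from the $i$-th factor. The only monomial in the $u_i$ with non-zero integral is $\prod u_i^{\mu_i}$. Hence
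\begin{equation}\label{dual}
m_\mu(M_{\mu,q})=\beta_\mu\,q^{4\mu_1+2},\qquad m_\lambda(M_{\mu,q})=0\quad(\lambda\ne\mu),
\end{equation}
where $\beta_\mu=\prod\beta_{\mu_i}$.

The upper bound in (b) follows from (a). If $P=\sum b_\mu m_\mu$ has length $r$, there is a $\mu$ with $\mu_1=r$ and $b_\mu\ne0$. Then $P(M_{\mu,q})=b_\mu\beta_\mu(q^2)^{2r+1}$. Taking the largest odd $q$ with $\alpha_\mu q^2\le d$ gives the lower bound.

For (c), recall from \cite{Th} that the oriented cobordism group $\Omega^{SO}_n$ is finitely generated, and that the Pontriagin numbers determine a class up to torsion. The integer $m_\mu$ takes at most $C_nd^{2\mu_1+1}$ values, so there are at most $C_nd^{\nu(k)}$ classes.

Conversely, by Hilbert's solution of Waring's problem there is a $w$, depending only on $k$, such that for each $r\le k$ every positive integer is a sum of at most $w$ powers $q^{4r+2}$. Put $\epsilon=(w\sum_\mu\alpha_\mu)^{-1}$, and choose for every $\mu$ an integer $t_\mu$ with $1\le t_\mu\le(\epsilon d)^{2\mu_1+1}$. Write $t_\mu$ as a sum of at most $w$ powers $q^{4\mu_1+2}$. Each $q$ that occurs satisfies $q^2\le\epsilon d$. Embed all the corresponding $X_{\mu,q}$ in independent real linear subspaces of one projective space. Their union has real degree at most $d$, and by \eqref{dual} its real part has $m_\mu=\beta_\mu t_\mu$ for all $\mu$. For large $d$ this gives at least $\epsilon_nd^{\nu(k)}$ distinct classes.
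\end{proof}

\begin{remark}
The divisor $D$ in the proof of Proposition \ref{examples} has signature $\int_A\tanh\delta$ and $\hat A$-genus $\int_A2\sinh(\delta/2)$. Both are non-zero, since $\dim A$ is odd. So the signature and the $\hat A$-genus also have maximal growth $\asymp d^{\,n/2+1}$.
\end{remark}

\section{The complex degree}

We now prove Theorem \ref{complex}. Here $X$ is connected and embedded by $L=\OO(1)$, and $h$, $E$ refer to this embedding. We write $\Omega$ for the cotangent bundle and $K$ for the canonical bundle or its class.

\begin{proof}[Proof of Theorem \ref{complex}(a) and (b)]
By \eqref{cT} and \eqref{restrict}, $p_I(M)$ is a linear combination, with coefficients depending only on $I$, of numbers $\langle\gamma,[M]\rangle$, where $\gamma=c_{i_1}(E)\cdots c_{i_r}(E)h^a$ has codimension $n/2$ and $r\le k$. The conjugate embedding also has degree $d$, and its twisted normal bundle is $E^\tau$. Apply Lemma \ref{compare}, and then Corollary \ref{chern} to both embeddings:
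\[
|\langle\gamma,[M]\rangle|\le\int_X\gamma\gamma^\tau\le d^{2k}\int_Xc_1(L)^{n/2}c_1(L^\tau)^{n/2}.
\]
This proves (a).

If $\Omega$ is globally generated, then $T$ is a subbundle of $H^0(X,\Omega)^*\otimes\OO$. The quotient $E'$ is real and globally generated, and $c(E')=c(T)^{-1}$. Multiply \eqref{cT} by $(1+h)^{n+j+1}$ and take the part of codimension $j$:
\[
\sum_{i=0}^j\binom{n+j+1}{j-i}c_i(E')h^{j-i}=\sum_{i=0}^jc_i(E)h^{j-i}.
\]
Proposition \ref{double} thus gives $\int c_j(E')\gamma\le(d-1)\int h^j\gamma$ for $j\ge1$ and $\gamma$ positive. So Corollary \ref{chern} holds for $E'$. Since $c_{2j}(E')|_M=(-1)^j\bar p_j$, the upper bounds of Section \ref{proofs} follow with $E'$ in place of $E$. The manifolds $X_{k,q}$ show that the exponent is optimal.
\end{proof}

Assume from now on that $X$ has a spin structure fixed by $\tau$. It corresponds to a holomorphic square root $\Theta$ of $K$. Let $V$ be a tensor product of exterior powers of $T$. The following computation is close to the one by which Beauville \cite{Be} finds the $\hat A$-genus of the fixed locus of an antisymplectic involution of a holomorphic symplectic manifold.

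\begin{proposition}\label{index}
There is an orientation of $X_\R$, independent of $V$, such that
\[
\bigl|\langle\hat A(X_\R)\ch(V),[X_\R]\rangle\bigr|\le\sum_ih^i(X,\Theta\otimes\End V).
\]
\end{proposition}

\begin{proof}
Choose a K\"ahler metric for which $\tau$ is an isometry. As $n$ is even, $\tau$ preserves the orientation, and by assumption it has a lift $\tilde\tau$ to the spin structure. At a fixed point, $\tilde\tau$ acts as the Clifford product $\pm e_1\cdots e_n$ of an orthonormal basis of the normal space. This orients the normal bundle, and hence $X_\R$.

Let $W$ be a Hermitian bundle with connection, to which $\tau$ lifts as a complex linear involution preserving both. Let $W_\pm$ be its eigenbundles over $X_\R$. The fixed point formula for the twisted Dirac operator $\mathcal D_W$ (\cite{AH}, \cite[Ch.~6]{BGV}) reads
\begin{equation}\label{fixed}
\operatorname{str}(\tilde\tau\mid\ker\mathcal D_W)=
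\Bigl\langle\hat A(X_\R)\,\frac{\ch W_+-\ch W_-}{\prod_{j=1}^{2k}2\cosh(y_j/2)},[X_\R]\Bigr\rangle .
\end{equation}
Here $\operatorname{str}$ is the trace on positive spinors minus the trace on negative ones, and the $\pm y_j$ are the Chern roots of the complexified normal bundle. The signs attached to the components do not depend on $W$, and have been absorbed in the orientation.

Take $W=\End V$. The differential of $\tau$ acts anti-linearly on $V$, preserving norms and the Levi-Civita connection. So $v\mapsto\tau v^*\tau$ is a complex linear involution of $W$ of the required kind. Over $X_\R$ it is transposition, so that $W_+\simeq S^2V$ and $W_-\simeq\bigwedge^2V$. Thus $\ch W_+-\ch W_-$ is obtained from $\ch V$ by doubling the Chern roots.

The normal bundle of $X_\R$ is isomorphic to $TX_\R$, and
\[
\frac{y/2}{\sinh(y/2)}\cdot\frac1{2\cosh(y/2)}=\frac12\cdot\frac y{\sinh y}.
\]
The class in \eqref{fixed} is therefore $2^{-2k}$ times the class obtained from $\hat A(X_\R)\ch V$ by replacing each $y_j$ by $2y_j$. In top degree this substitution is multiplication by $2^{2k}$. So the right side of \eqref{fixed} equals $\langle\hat A(X_\R)\ch V,[X_\R]\rangle$.

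As $\tilde\tau$ is unitary, the left side has modulus at most $\dim\ker\mathcal D_W$. On a K\"ahler manifold, $\mathcal D_W$ is the operator $\sqrt2(\bar\partial+\bar\partial^*)$ of the bundle $\Theta\otimes W$ \cite{Hi}. Its kernel is $\bigoplus_iH^i(X,\Theta\otimes W)$.
\end{proof}

The right side of Proposition \ref{index} does not involve the real structure, so it can be estimated by means of $L$.

\begin{lemma}\label{cohomology}
Suppose that $V$ is a direct summand of $T^{\otimes a}$, and put $G=\Theta\otimes\End V$. Then $\sum_ih^i(X,G)\le C\,d^{\,n+1}$, where $C$ depends only on $n$ and $a$.
\end{lemma}

\begin{proof}
Since $T\simeq\bigwedge^{n-1}\Omega\otimes K^{-1}$, the bundle $\End V$ is a direct summand of $\Omega^{\otimes b}\otimes K^{-a}$, with $b=na$. The bundle $\Omega(2)$ is globally generated. By the theorem of Demailly and Skoda \cite{DS}, its tensor product with its determinant, $F=\Omega\otimes K(2n+2)$, is Nakano semi-positive. Hence so is $F^{\otimes b}$. Now $G(t)$ is a direct summand of $K\otimes F^{\otimes b}\otimes A_t$, where $A_t$ is a line bundle of class
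\[
\bigl(t-(2n+2)b\bigr)h-\bigl(a+b+\tfrac12\bigr)K .
\]
By Mumford's result quoted before Proposition \ref{double}, $dh-K$ is nef. So $A_t$ is ample for $t\ge m_0=(2n+2)b+(a+b+1)d$. For such $t$, Nakano's vanishing theorem gives $H^i(X,G(t))=0$ for $i>0$. As $G^*\otimes K\simeq G$, Serre duality gives $H^i(X,G(-t))=0$ for $i<n$.

Let $X=X_n\supset\cdots\supset X_0$ be general linear sections, with $\dim X_j=j$. We use the exact sequences
\[
0\to G(t-1)|_{X_j}\to G(t)|_{X_j}\to G(t)|_{X_{j-1}}\to0 .
\]
By descending induction on $j$, we have $H^i(X_j,G(t))=0$ for $i>0$ and $t\ge m_0+n-j$, and $H^i(X_j,G(-t))=0$ for $i<j$ and $t\ge m_0$. Put $m=m_0+n$. For $j\ge1$ and $|t|\le m$, the same sequences then give
\begin{align*}
h^0(X_j,G(t))&\le\sum_{-m<s\le t}h^0(X_{j-1},G(s)),\\
h^i(X_j,G(t))&\le\sum_{t<s\le m}h^{i-1}(X_{j-1},G(s))\qquad(i>0).
\end{align*}
So the numbers $B_j=\max_{|t|\le m}\sum_ih^i(X_j,G(t))$ satisfy $B_j\le2mB_{j-1}$. Since $B_0=d\rk G$, we get $B_n\le(2m)^nd\rk G$.
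\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}(c)]
Each Adams operation $\psi^mT$ is a universal polynomial in the exterior powers of $T$, and $\ch\psi^mT=\sum_im^i\ch_iT$. By Vandermonde's determinant, each $\ch_iT$ is a universal rational linear combination of classes $\ch V$. The span of these classes is a ring, so the same holds for every polynomial in the Chern classes of $T$.

Restricting to $X_\R$, we can thus write $p_{i_1}\cdots p_{i_s}=\sum_Va_V\ch V$, a finite sum depending only on $I$. This class has top degree, so it is unchanged by multiplication by $\hat A(X_\R)$. Hence
\[
p_I(X_\R)=\sum_Va_V\langle\hat A(X_\R)\ch V,[X_\R]\rangle ,
\]
and we conclude by Proposition \ref{index} and Lemma \ref{cohomology}.
\end{proof}

\subsection*{Final remarks}

By Theorem \ref{complex}(c), the real parts of all simply connected spin projective manifolds of given dimension and complex degree, oriented as in Proposition \ref{index}, lie in finitely many cobordism classes. Question \ref{q2} is not settled here in general. The fixed point formula requires a spin structure, and it controls only one signed sum over the components of $X_\R$. Proposition \ref{examples} shows that no general bound in terms of the complex degree can have exponent smaller than $n/2+1$. We do not know whether the exponent $n+1$ of Theorem \ref{complex}(c) can be lowered to this value.

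\end{document}
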